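# Equations and Singularities of Marginal Independence Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marginal independence models are toric after a linear change of coordinates. We add optimal degree bounds and a converse to this theorem. On $n$ variables, the largest degree of a minimal generator of the prime ideal is $2^{\psi^{n+o(n)}}$, where $\psi^3=\psi^2+1$. For models given by simplicial complexes it is $n^{n/2}2^{-n+o(n)}$. Every toric singularity occurs, and Kirkup's Cohen–Macaulay conjecture is false.

## 1 Introduction

Consider random variables $X_1,\dots,X_n$, where $X_i$ takes values in $[d_i]$ and $d_i\ge2$. For disjoint subsets $A_1,\dots,A_k$ of $[n]$, the *statement* $A_1|\cdots|A_k$ says that the subvectors $X_{A_1},\dots,X_{A_k}$ are completely independent. A list $\mathcal C$ of statements defines a *marginal independence model* $\mathcal M_{\mathcal C}$. This is the Zariski closure, in the projective space of tensors, of the distributions that satisfy $\mathcal C$. Its homogeneous ideal is denoted $I_{\mathcal C}$. A simplicial complex $\Sigma$ with vertex set $[n]$ gives one statement $i_1|\cdots|i_k$ for each face. The resulting models $\mathcal M_\Sigma$ go back to Kirkup [Ki].

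Boege, Petrović and Sturmfels [BPS, Theorem 10], building on work of Sullivant, proved that $\mathcal M_\Sigma$ is toric in Möbius coordinates. Ponce-Carrión and Sullivant [PS] extended this to all lists $\mathcal C$, including the bidirected graph models of Drton and Richardson [DR]. These theorems give a parametrization. They leave open how complicated the equations can be and which singularities can appear.

**Example 1** (Dumbbell). Let $\Sigma$ be the graph with edges $12,13,23,45,46,56,37,47$. The ideal of its binary model has the minimal generator
$$q_{12}\,q_{37}^2\,q_{45}\,q_{46}-q_{13}\,q_{23}\,q_{47}^2\,q_{56}.$$
Longer dumbbells have generators of degree $n-2$ [BPS, Theorem 14]. To our knowledge, no faster growth has been recorded for marginal independence models. △

Write $\delta(I)$ for the largest degree of a minimal generator of $I$. Let $\mu_{\rm all}(n)$ be the maximum of $\delta(I_{\mathcal C})$ over all lists on $n$ variables and all state spaces. Let $\mu_{\rm sim}(n)$ be the same maximum for simplicial complexes. Our main results, Theorems 9 and 14, give
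$$\mu_{\rm all}(n)=2^{\psi^{\,n+o(n)}}\qquad\text{and}\qquad \mu_{\rm sim}(n)=n^{n/2}\,2^{-n+o(n)}.$$
Here $\psi=1.4655\ldots$ is the real root of $x^3=x^2+1$. For comparison, the general bound for toric ideals [St, Theorem 4.7] grows with the $d_i$. In the binary case it yields $2^{2^{n+o(n)}}$ and $n^{n/2}2^{o(n)}$.

Large linear relations among $0/1$ vectors were constructed by Håstad [Hå] and by Alon and Vu [AV]. In recent work on Davenport constants, Kuhlmann, Oertel and Wengiel [KOW] perturb Hadamard matrices at random. They control the gcd of the maximal minors by a theorem of Nguyen and Wood [NW]. Our lower bound for $\mu_{\rm sim}$ shares this strategy. We use an elementary sieve, one row at a time, and lose only a quasi-polynomial factor against the maximal determinant.

Section 2 reduces every model to the toric ideal of a simplicial complex. Section 3 determines the growth of $\mu_{\rm all}$ and shows that bidirected graphs already need doubly exponential degrees. Section 4 treats $\mu_{\rm sim}$. Section 5 proves the converse to the toric representation: every affine toric variety, normal or not, is an open subset of some $\mathcal M_\Sigma$, up to a smooth factor. There we also show that the dumbbell refutes [Ki, Conjecture 28].

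## 2 Connected Sets and Toric Representation

For $S\subseteq[n]$ and $x\in\prod_{i\in S}[d_i-1]$, the *Möbius coordinate* $q_{S,x}$ is the linear form that computes the probability of $X_S=x$. These forms are a coordinate system on tensor space.

A statement $A_1|\cdots|A_k$ *cuts* a set $C$ if $C$ lies in $\bigcup A_i$ but in no single $A_i$. A nonempty set is *connected* if no statement in $\mathcal C$ cuts it. This viewpoint is due to Matúš [Ma]. Singletons are connected, and so is the union of two connected sets that meet. Hence every $S\subseteq[n]$ is partitioned by its maximal connected subsets. We call these its *components* and write $\operatorname{comp}(S)$ for the set of them. In this language, the known toric representation reads as follows.

**Proposition 2** ([BPS], [PS]). *The ideal $I_{\mathcal C}$ is the kernel of the monomial map*
$$q_{S,x}\ \mapsto\ \lambda\prod_{C\in\operatorname{comp}(S)}\theta_{C,x_C}.\tag{1}$$

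*Proof.* The indicators of the events $X_T=x$, for $T\subseteq A$ and $x\in\prod_{i\in T}[d_i-1]$, form a basis for the functions of $X_A$. So a distribution satisfies $A_1|\cdots|A_k$ if and only if $q_{S,x}=\prod_i q_{S\cap A_i,\,x_{S\cap A_i}}$ for all $S\subseteq\bigcup A_i$ and all $x$.

By induction on $|S|$, these equations for all statements in $\mathcal C$ imply $q_{S,x}=\prod_{C\in\operatorname{comp}(S)}q_{C,x_C}$ for every $S$. The converse holds because each component of a set $S\subseteq\bigcup A_i$ lies in one $A_i$. The solutions are thus parametrized by (1) with $\lambda=1$. The uniform distribution is a solution, and all nearby real parameters also give distributions. These are Zariski dense. ∎

The sets $\operatorname{comp}(S)$ are the faces of a simplicial complex $\Gamma_{\mathcal C}$, whose vertices are the connected sets. For any simplicial complex $\Gamma$, let $\mathcal A_\Gamma$ be the matrix with columns $a_\sigma=e_0+\sum_{v\in\sigma}e_v$ for $\sigma\in\Gamma$. Let $J_\Gamma$ be its toric ideal. For binary variables we have $I_{\mathcal C}=J_{\Gamma_{\mathcal C}}$.

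If $\mathcal C$ comes from $\Sigma$, then $\Gamma_{\mathcal C}$ consists of $\Sigma$ and one isolated vertex for each nonface. In that case $J_{\Gamma_{\mathcal C}}$ and $J_\Sigma$ have the same generators.

The next lemma removes the state spaces. Its proof uses lifts and quadrics, as for toric fiber products [Su].

**Lemma 3.** *For $\Gamma=\Gamma_{\mathcal C}$ and all $d_1,\dots,d_n$, we have $\delta(J_\Gamma)\le\delta(I_{\mathcal C})\le\max\{2,\delta(J_\Gamma)\}$.*

*Proof.* Setting $q_{S,x}=0$ for all $x\ne(1,\dots,1)$ maps $I_{\mathcal C}$ onto $J_\Gamma$. This gives the first inequality.

For the second, view $q_{S,x}$ as a face of $\Gamma$ in which each vertex $C$ has the color $x_C$. All colorings occur, since components are disjoint. Take two monomials with the same image under (1). Their uncolored versions are joined by binomial moves of degree at most $\delta(J_\Gamma)$. In each move, the removed faces and the inserted faces cover every vertex equally often. We can therefore carry the colors along.

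We arrive at two monomials with the same faces and the same multiset of colors at each vertex. They are joined by moves that exchange the colors of one vertex between two faces. These moves are quadratic. ∎

All our lower bounds come from faces of the polytope $\operatorname{conv}(\mathcal A_\Gamma)$, by the following standard argument.

**Lemma 4.** *Assign real weights to the vertices of $\Gamma$, and let $F$ be the set of faces of maximal total weight. Suppose the lattice of relations among $\{a_\sigma:\sigma\in F\}$ is $\mathbb Zu$ with $u\neq0$. Then $\delta(J_\Gamma)\ge\|u\|_1/2$.*

*Proof.* The two terms of a binomial in $J_\Gamma$ have equal degree and equal weight. Hence both or neither use only variables from $F$. Setting the other variables to zero therefore maps $J_\Gamma$ onto the toric ideal of $F$. That ideal is generated by $q^{u^+}-q^{u^-}$, which has degree $\|u\|_1/2$. ∎

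## 3 Ideal Generators for All Models

The constant $\psi$ enters through the number of compositions of $m$ into parts $1$ and $3$. This number equals $1$ for $m=0,1,2$, and it satisfies the recurrence with characteristic polynomial $x^3-x^2-1$. By induction,
$$\psi^{m-2}\ \le\ \sum_{0\le k\le m/3}\binom{m-2k}{k}\ \le\ \psi^m.\tag{2}$$

Call a connected set $C$ *special* if it is a component of a set $S_C$ that has two further components of size at least $|C|$. Each face of $\Gamma_{\mathcal C}$ has at most two vertices that are not special.

**Lemma 5.** *There are at most $n\psi^n$ special sets.*

*Proof.* Fix $i\in[n]$ and $k$, and consider the special sets $C$ of size $k$ that contain $i$. The set $R_C=[n]\setminus S_C$ is disjoint from $C$ and has size at most $n-3k$. Suppose a set $C'$ in this family is disjoint from $R_C$. Then $C'$ is a connected subset of $S_C$ containing $i$. So $C'\subseteq C$, and hence $C'=C$.

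Bollobás's theorem [Bo] states that there are at most $\binom{a+b}{a}$ pairs $(A_s,B_s)$ with $|A_s|\le a$, $|B_s|\le b$, and $A_s\cap B_t=\emptyset$ exactly when $s=t$. Our family thus has at most $\binom{n-2k}{k}$ members. Now sum over $i$ and $k$, using (2). ∎

The following argument is modeled on the Graver basis bounds in [EHK].

**Lemma 6.** *Let $\Gamma$ have $r$ vertices, of which $t$ are marked. If every face has at most two unmarked vertices, then $\delta(J_\Gamma)\le(r+1)\,(2t(r+1)+1)^t$.*

*Proof.* A toric ideal is generated by its primitive binomials [St, Lemma 4.6]. These are the binomials whose two terms are not divisible, respectively, by the terms of another nonzero binomial in the ideal. Take one, and call the faces in its two terms red and blue. Replace each face by its unmarked part, padded with a new vertex $0$ to form an edge or a loop at $0$.

The red and blue multigraphs have equal degrees at every vertex. So their edges decompose into closed walks that alternate in color. A walk that leaves the same vertex twice along a red edge splits into two such walks. We may thus assume that each walk has at most $r+1$ red edges, and equally many blue edges.

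For each walk, let $z\in\mathbb Z^t$ record the red count minus the blue count at the marked vertices. Then $\|z\|_\infty\le r+1$. These vectors sum to zero, and by primitivity no proper nonempty subfamily does.

The Steinitz lemma [GS] states that vectors of norm at most $R$ in $\mathbb R^t$ with sum zero can be ordered so that all partial sums have norm at most $tR$. Our nonempty partial sums are distinct. Hence there are at most $(2t(r+1)+1)^t$ walks. ∎

For a graph $\Sigma$ we can take $t=0$, which gives $\delta(J_\Sigma)\le n+1$. So the dumbbells are nearly optimal among graphs. In dimension two the growth is already exponential, by a doubling device of the kind used in [DO].

**Example 7** (Doubling complex). Fix $N\ge0$. For $0\le s\le N$, take a vertex $w_s$ and an octagon with vertices $y_{s,i}$, $i\in\mathbb Z/8$. For $0\le s\le N+1$, take vertices $z_s,z'_s$, with the identifications $z_0=z_0'$ and $z_{N+1}=z'_{N+1}$. The complex $\Lambda_N$ is generated by triangles $e_{s,i}$. Each consists of $y_{s,i}$, $y_{s,i+1}$ and a third vertex, which for $i=1,\dots,8$ is
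$$z_{s+1},\quad z'_{s+1},\quad z_s,\quad z'_s,\quad z_{s+1},\quad z'_{s+1},\quad w_s,\quad w_s.$$

In a linear relation among the triangles, the octagon vertices force the coefficient of $e_{s,i}$ to have the form $(-1)^it_s$. The other vertices impose exactly the conditions $t_{s+1}=-2t_s$. The lattice of relations is therefore $\mathbb Zu$, where
$$\|u\|_1/2=4(2^{N+1}-1)\ge2^{N+2}.$$

We call the index $s$ the *layer* of a vertex or triangle. Each layer has at most $11$ vertices, and a triangle of layer $s$ uses only vertices of layers $s$ and $s+1$. The vertices fall into three *classes*: the $y_{s,i}$ with $i$ odd, those with $i$ even, and the rest. Each triangle has one vertex in each class. △

We shall embed $\Lambda_N$ into some $\Gamma_{\mathcal C}$ with $N=\psi^{n-o(n)}$. The packing we need is a case of the Sperner capacity theorem of Gargano, Körner and Vaccaro [GKV]. We give a direct proof, which adapts their idea of letting blocks constrain their neighbors.

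**Lemma 8.** *Let $1<\alpha<\psi$. For some $\ell\ge1$ there is a family $\mathcal K$ of at least $\alpha^\ell$ triples $K=(K_1,K_2,K_3)$ of pairwise disjoint subsets of $[\ell]$ such that, for $K,K'\in\mathcal K$ and each $j$,*
$$K_j\subseteq K_1'\cup K_2'\cup K_3'\quad\text{implies}\quad K=K'.\tag{3}$$

*Proof.* Fix $m$, and choose $k$ to maximize $G=\binom{m-2k}{k}$. Let $Q$ be the number of ordered pairs of disjoint $k$-subsets of $[m]$, and label these pairs by $\mathbb Z/Q$. The set $\mathcal T$ of ordered triples of pairwise disjoint $k$-subsets has $QG$ elements. For $T\in\mathcal T$, let $f_j(T)$ be the label of the pair obtained by deleting $T_j$. If $f_j(T)=f_j(T')$ and $T_j\subseteq T'_1\cup T'_2\cup T'_3$, then $T_j\subseteq T'_j$, and hence $T=T'$.

Let $Y_L=\{y\in\mathbb N^3:y_1+y_2+y_3=L\}$. A *word* is a map $T:Y_L\to\mathcal T$ that takes one prescribed value at all points with a zero coordinate. Its *checksum* at $z\in Y_{L-1}$ is $\sum_{j}f_j(T(z+e_j))\in\mathbb Z/Q$. By the pigeonhole principle, at least
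$$(QG)^{\binom{L-1}{2}}\big/\,Q^{\binom{L+1}{2}}=G^{\binom{L-1}{2}}Q^{1-2L}$$
words have all their checksums in common. Each of them is a triple of disjoint subsets of $Y_L\times[m]$, a set of size $\ell=m\binom{L+2}{2}$. Let $\mathcal K$ be this family.

Given distinct $T,T'\in\mathcal K$ and $j$, choose $y$ with $T(y)\ne T'(y)$ and $y_j$ minimal. Then $y_j>0$. The two words agree at the other two points in the checksum at $y-e_j$. Hence $f_j(T(y))=f_j(T'(y))$. It follows that $T(y)_j$ is not contained in the union of the sets in $T'(y)$. This proves (3).

As $L\to\infty$, the lower bound for $|\mathcal K|^{1/\ell}$ tends to $G^{1/m}$. By (2), this exceeds $\alpha$ for large $m$. ∎

**Theorem 9.** *For every marginal independence model on $n$ variables, with any state spaces, $I_{\mathcal C}$ is generated by binomials in Möbius coordinates of degree at most $2^{4n^2\psi^n}$. The constant $\psi$ is optimal:*
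$$\log_2\mu_{\rm all}(n)=\psi^{\,n+o(n)}.$$

*Proof.* Mark the special sets in $\Gamma_{\mathcal C}$. In Lemma 6 we have $t\le r<2^n$, and Lemma 5 gives $t\le n\psi^n$. With Lemma 3 this yields
$$\log_2\mu_{\rm all}(n)\le n+(2n+1)\,n\psi^n\le4n^2\psi^n.$$

For the lower bound, fix $\alpha,\ell,\mathcal K$ as in Lemma 8, and let $L$ be large. List $\mathcal K^L$ as a Gray code $g_0,\dots,g_{N+1}$, so that $N+2=|\mathcal K|^L$. This means that $g_{s-1}$ and $g_s$ differ in exactly one position $i_s\in[L]$. Put $i_0=1$.

The *label* of a vertex $v$ of $\Lambda_N$ in layer $s$ consists of $i_s$, the entry $g_s(i_s)$, and the number of $v$ within its layer. There are at most $11L|\mathcal K|$ labels. Encode them by distinct $h$-subsets of $[2h]$, where $h=O(\log L)$.

Our ground set is the disjoint union of $L$ copies of $[\ell]$, called blocks, and three copies $E_1,E_2,E_3$ of $[2h]$. For a vertex $v$ of class $j$ and layer $s$, let $C_v$ be the union of

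- the label of $v$, placed in $E_j$, and
- for each $i\ne i_s$, the $j$th set of the triple $g_s(i)$, placed in block $i$.

Let $e$ be a triangle of layer $s$. A vertex of $e$ in layer $s+1$ omits the only block in which $g_{s+1}$ differs from $g_s$. So in every block $i$, the three vertices of $e$ use only their respective sets of $g_s(i)$. The sets $C_v$ for $v\in e$ are therefore disjoint. Let $S_e$ be their union. We claim that
$$C_v\subseteq S_e\quad\text{implies}\quad v\in e.\tag{4}$$

Suppose $v$ has class $j$ and layer $a$. Let $u$ be the vertex of $e$ in class $j$, and let $b$ be its layer. Comparing inside $E_j$ shows that $u$ and $v$ have the same label. So $i_a=i_b$, and $g_a,g_b$ agree in this position. In any other position $i$, property (3) gives $g_a(i)=g_s(i)=g_b(i)$. Hence $a=b$, and the label shows $v=u$. This proves (4). It also follows that the sets $C_v$ are distinct.

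Let $\mathcal C$ consist of the statements $C_u|C_v|C_w$ for all triangles $\{u,v,w\}$ of $\Lambda_N$. By (4), no statement cuts any $C_v$. So each $C_v$ is connected, and $\operatorname{comp}(S_e)=\{C_v:v\in e\}$. Conversely, suppose that two or more of the sets $C_v$ form a face of $\Gamma_{\mathcal C}$. Their union is not connected, so it lies in some $S_e$. By (4), these vertices $v$ all belong to $e$.

Give weight $1$ to the sets $C_v$ and weight $-1$ to all other connected sets. The faces of maximal weight are then exactly the triangles of $\Lambda_N$. Lemmas 3 and 4, with Example 7, give
$$\log_2\delta(I_{\mathcal C})\ge N+2\ge\alpha^{\ell L}.$$
We used $\ell L+O(\log L)$ variables, and adding unconstrained variables does not affect the argument. Thus $\log_2\mu_{\rm all}(n)\ge\alpha^{n-O(\log n)}$ for every fixed $\alpha\in(1,\psi)$. ∎

The model of a bidirected graph [DR] has the statements $A|B$ for all disjoint sets $A,B$ with no edge between them. Its connected sets are those that induce connected subgraphs. Doubly exponential degrees occur in this class too.

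**Proposition 10.** *Consider the graph on $[3]\times[h]$ in which two vertices are adjacent if they agree in one coordinate. For large $h$, the ideal of its model has a minimal generator of degree $2^{2^{\Omega(h)}}$.*

*Proof.* The following facts about the edge graph of $\Lambda_N$ are read off from Example 7. All degrees are at most $6$, no two vertices have the same neighbors, and every $3$-clique is one of the $e_{s,i}$.

Following Alon [Al], select each vertex with probability $1/2$, and keep the selected vertices that have no selected neighbor. This independent set contains any given vertex or nonadjacent pair with probability at least $2^{-14}$. By the union bound, for some $N=2^{\Omega(h)}$, there are $h$ independent sets that cover all vertices and all nonadjacent pairs.

Let $U_v\subseteq[h]$ index the sets that contain $v$. Then $U_u\cap U_v=\emptyset$ exactly when $u$ and $v$ are adjacent. For $v$ in class $j$, put $C_v=\{j\}\times U_v$. These are distinct connected sets. A collection of them is a face of $\Gamma_{\mathcal C}$ exactly when the vertices $v$ form a clique. We conclude by Lemmas 3 and 4, as above. ∎

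## 4 Ideal Generators for Simplicial Complexes

Let $H(n)$ be the largest absolute determinant of an $n\times n$ matrix with entries in $\{0,1\}$. We have $H(n-1)\le H(n)\le nH(n-1)$. Hadamard's bound states that $H(n)\le2^{-n}(n+1)^{(n+1)/2}$. Paley's matrices attain it when $n$ is a prime congruent to $3$ modulo $4$. For large $n$ there is such a prime in $[n-n/\log^2n,\,n]$, by the prime number theorem for progressions with its classical error term. Hence
$$H(n)=n^{n/2}\,2^{-n+o(n)}.\tag{5}$$

For the upper bound we combine the proof of [St, Theorem 4.7] with a sparsity argument in the style of [ES].

**Lemma 11.** *Every simplicial complex $\Sigma$ on $[n]$ satisfies $\delta(J_\Sigma)\le O(n^2\log n)\,H(n)$.*

*Proof.* Fix a term order. Suppose a standard monomial involves $s$ variables. Its $2^s$ squarefree divisors are standard, so they have distinct $\mathcal A_\Sigma$-degrees in $\{0,\dots,s\}^{n+1}$. This forces $s=O(n\log n)$. Now let $q^{u^+}-q^{u^-}$ be in the reduced Gröbner basis. Its trailing term is standard, and so are the proper divisors of its leading term. Hence $|\operatorname{supp}u|=O(n\log n)$.

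The matrix $\mathcal A_\Sigma$ has rank $n+1$, and its first row consists of ones. In a maximal square submatrix, we can complement other rows to clear the first column below the top. So all maximal minors are at most $H(n)$ in absolute value. By Cramer's rule, every circuit has $1$-norm at most $(n+2)H(n)$.

The vector $u$ is a nonnegative combination of at most $|\operatorname{supp}u|$ circuits whose signs conform to those of $u$. No coefficient exceeds $1$, because the binomial is primitive. The bound follows. ∎

A large determinant need not give a large relation, since the minors in Cramer's rule may have a common factor. We call an integer matrix *saturated* if its rows are independent modulo every prime. Part (a) of the next lemma is Odlyzko's observation. Restricting to a short list of primes, as in part (b), is a device from [NW].

**Lemma 12.** *Let $M$ be a saturated $(N-m)\times N$ matrix with entries in $\{0,\dots,B-1\}$, where $m\ge1$ and $B\ge2$. Let $x\in\{0,\dots,B-1\}^N$ have independent random coordinates. Call a prime $p$ bad if $x$ lies in the row space of $M$ modulo $p$.*

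*(a) If each $x_i$ lies in each residue class modulo $p$ with probability at most $\varepsilon$, then $p$ is bad with probability at most $\varepsilon^m$.*

*(b) If each $x_i$ takes each value with probability at most $\varepsilon$, then the probability that some prime $p\ge B$ is bad is at most $(mB+2)\,\kappa\,\varepsilon^m$, where $\kappa=N\log_2(NB)$.*

*Proof.* On the row space modulo $p$, some $N-m$ coordinates determine the other $m$. This proves (a).

All minors below have absolute value at most $(NB)^N$. So each nonzero one has at most $\kappa$ prime factors. Choose a column set $J$ on which $M$ has a nonzero maximal minor $\Delta$. By (a), the primes $p\ge B$ that divide $\Delta$ contribute at most $\kappa\varepsilon^m$.

Append the row $x$ to $M$. For $i\notin J$, let $f_i$ be the maximal minor on the columns $J\cup\{i\}$. Then $f_i$ equals $\pm\Delta x_i$ plus a linear form in $x_J$. A bad prime divides all $m$ numbers $f_i$.

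Condition on $x_J$. All the $f_i$ vanish with probability at most $\varepsilon^m$. Otherwise a bad prime divides one of the at most $mB$ nonzero values that the $f_i$ can take. This gives a list of at most $mB\kappa$ primes, which depends only on $x_J$. If $p\ge B$ and $p\nmid\Delta$, then $p\mid f_i$ holds for at most one value of $x_i$. So each such prime on the list contributes at most $\varepsilon^m$. Adding the three contributions proves (b). ∎

**Lemma 13.** *Let $N$ be large, and let $B=2^b$ satisfy $N^2\le B<2N^2$. There is an $(N-1)\times N$ matrix with entries in $\{0,\dots,B-1\}$, all but at most $32\ln N$ of whose rows are $0/1$ vectors, and whose integer kernel is $\mathbb Zv$ with*
$$\|v\|_1\ge H(N-1)\,e^{-O(\log^2N)}.$$

*Proof.* Start with an $N\times N$ matrix $A$ with entries in $\{0,1\}$, first row $(1,\dots,1)$, and $|\det A|=H(N-1)$. For $j=1,\dots,N-2$, we replace row $j+1$ by a vector $x$ so that the first $j+1$ rows become saturated. Put $m=N-j\ge2$. The new determinant is $w\cdot x$, where $w$ is the vector of cofactors. The entries of $w$ sum to zero, and the row being replaced is a $0/1$ vector. So the current value of $|\det A|$ is at most $\|w\|_1/2$.

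Suppose first that $m\ge32\ln N$, and put $\rho=4\ln N/m\le1/8$. Obtain $x$ from the indicator vector of $\{i:w_i>0\}$ by flipping each bit independently with probability $\rho$. The random variable $\|w\|_1/2-w\cdot x$ is nonnegative and has mean $\rho\|w\|_1$. By Markov's inequality, with probability at least $1/2$ we have
$$w\cdot x\ \ge\ (1-4\rho)\,\|w\|_1/2\ \ge\ e^{-8\rho}\,|\det A|.$$
All rows so far are $0/1$ vectors. So Lemma 12(b) applies with $2$ in place of $B$ and $\varepsilon^m=(1-\rho)^m\le N^{-4}$. A bad prime exists with probability $o(1)$. We fix an $x$ that satisfies the inequality and has no bad prime.

Suppose next that $m<32\ln N$. Choose $x$ uniformly in $\{0,\dots,B-1\}^N$. By Lemma 12(a), some prime $p<B$ is bad with probability at most
$$\sum_{p<B}\Big(\frac1p+\frac1B\Big)^2\le\sum_p\frac1{p^2}+o(1)\le\frac12+o(1).$$
By Lemma 12(b), the larger primes contribute $O(\kappa/B)=o(1)$. Now condition on all coordinates of $x$ except one where $|w_i|$ is largest. This shows that $|w\cdot x|<N\|w\|_\infty$ has probability at most $2N/B=o(1)$. Since $N\|w\|_\infty\ge|\det A|$, some $x$ has no bad prime and does not decrease $|\det A|$.

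Altogether the determinant shrinks by a factor of at most $\exp(32\ln N\sum_{m<N}1/m)=e^{O(\log^2N)}$. The first $N-1$ rows of the final matrix are saturated. So their signed maximal minors are coprime and form a generator $v$ of the integer kernel. The last row is still a $0/1$ vector, which gives $\|v\|_1\ge|\det A|$. ∎

**Theorem 14.** *The largest generator degree for models of simplicial complexes satisfies*
$$e^{-O(\log^3n)}\,H(n)\ \le\ \mu_{\rm sim}(n)\ \le\ O(n^2\log n)\,H(n).$$
*In particular, $\mu_{\rm sim}(n)=n^{n/2}\,2^{-n+o(n)}$.*

*Proof.* The upper bound follows from Lemmas 3 and 11. For the lower bound we turn the matrix in Lemma 13 into a simplicial complex.

First we remove the large entries. Write a row that is not a $0/1$ vector as $\sum_{t=0}^{b-1}2^tu_t$, with $u_t\in\{0,1\}^N$. Introduce unknowns $y_t,y'_t,y''_t$ for $1\le t<b$, and set $y''_0=y_b=y'_b=0$. Replace the equation of this row by
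$$y_t+y''_t=y'_t+y''_t=0\quad(1\le t<b),$$
$$u_t\cdot x+y_{t+1}+y'_{t+1}+y''_t=0\quad(0\le t<b).$$
The equations with $t\ge1$ say that $y_t=y'_t=-y''_t=\sum_{s\ge t}2^{s-t}\,u_s\cdot x$. The equation with $t=0$ is then the original one. Doing this for all such rows gives a $0/1$ matrix $M$ with $r=N+O(\log^2N)$ rows and no zero column. Its rational kernel projects isomorphically onto $\mathbb Qv$.

Next we give all columns the same weight. Regard the rows of $M$ as vertices of weight $1$. Choose $W=2^k$ with $r<W\le2r$, and add three new vertices of weight $2^t$ for each $0\le t<k$. Using binary expansion, enlarge each column of $M$ by new vertices to a set of weight $W$.

The sets of weight $W$ that consist only of new vertices span $\mathbb Q^{3k}$. To see this, take any two vertices of weight $2^t$ and one of each larger weight. Differences of these sets give all differences of two new vertices of equal weight. Modulo those differences, the sets form a triangular $k\times k$ matrix with diagonal entries $2$.

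Choose a basis among the sets of new vertices of weight $W$, and append it as further columns. The result is a $0/1$ matrix
$$\begin{pmatrix}M&0\\U&T\end{pmatrix}\qquad\text{with $T$ invertible.}$$
Its integer kernel is $\mathbb Zu$, where $u$ projects to a nonzero integer multiple of $v$. So $\|u\|_1\ge\|v\|_1>2$. In particular, the columns are distinct.

For a suitable $N=n-O(\log^2n)$, this matrix has at most $n$ rows. Let $\Sigma$ be the complex on $[n]$ generated by its columns and all singletons. Give any unused vertices weight $1$. The faces of maximal weight are exactly the columns. Since their weights are equal, adding a row of ones does not change the kernel. Lemmas 3, 4 and 13 now give
$$\mu_{\rm sim}(n)\ \ge\ H(N-1)\,e^{-O(\log^2n)}\ \ge\ H(n)\,e^{-O(\log^3n)}.$$
The last assertion follows from (5). ∎

## 5 Singularities

Every model is smooth where the tensor entries have nonzero sum [PS]. We now show that, on the remaining hyperplane, being toric is the only restriction on singularities. The complex we use is a skeleton of a squarefree divisor complex [BH]. Related universality theorems for Markov bases appear in [DO] and [PTV].

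**Theorem 15.** *Let $S$ be any finitely generated submonoid of a lattice. There is a two-dimensional complex $\Sigma$ whose binary model $\mathcal M_\Sigma$ has an open subset isomorphic to $\operatorname{Spec}\mathbb C[S]\times\mathbb C^a\times(\mathbb C^*)^b$ for some $a,b$.*

*Proof.* Identify the group generated by $S$ with $\mathbb Z^r$. Choose a homomorphism $\pi:\mathbb Z^t\to\mathbb Z^r$ with $\pi(\mathbb N^t)=S$. Take $c\ge1$ so large that $\ker\pi$ is generated by differences of elements of the box $B=\{0,\dots,c\}^t$. Put $\mathbf c=(c,\dots,c)$ and $\beta=\pi(\mathbf c)$.

The vertices of $\Sigma$ are four copies of each $u\in B$, and these copies have weight $\pi(u)$. A set $\sigma$ of total weight $w(\sigma)$ is a face if $|\sigma|\le3$ and $\beta-w(\sigma)\in S$. This is a simplicial complex, and it contains all $n=4|B|$ singletons.

Define $\phi:\mathbb Z^{1+n}\to\mathbb Z^r\times\mathbb Z$ by $e_0\mapsto(\beta,3)$ and $e_v\mapsto(-w(v),-1)$. Then
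$$\phi(a_\sigma)=(\beta-w(\sigma),\,3-|\sigma|)\in S\times\mathbb N.$$
Let $\epsilon_i$ be the unit vectors in $\mathbb Z^t$. A face made of copies of $\mathbf c-\epsilon_i,0,0$ maps to $(\pi(\epsilon_i),0)$. A face made of copies of $\mathbf c,0$ maps to $(0,1)$. Hence $\phi(\mathbb N\mathcal A_\Sigma)=S\times\mathbb N$.

Call $\sigma$ *tight* if $\phi(a_\sigma)=0$, and let $K$ be the group generated by the tight $a_\sigma$. We claim that $K=\ker\phi$. Let $v$ be a copy of $u$, and let $v'$ have the same weight. Choose copies of $\mathbf c-u$ and of $0$ that differ from each other and from $v,v'$. They complete both $v$ and $v'$ to tight faces. So the class $[u]$ of $e_v$ modulo $K$ depends only on $\pi(u)$.

For $u,u',u+u'\in B$, compare the tight faces of types $(u,u',\mathbf c-u-u')$ and $(u+u',0,\mathbf c-u-u')$. This gives $[u]+[u']=[u+u']+[0]$. Thus $u\mapsto[u]-[0]$ extends to a homomorphism on $\mathbb Z^t$. By the choice of $c$, it factors through $\pi$. Also $e_0\equiv-[\mathbf c]-2[0]$ modulo $K$. So $\mathbb Z^{1+n}/K$ is generated by $r+1$ elements. Since $\phi$ maps this group onto $\mathbb Z^{r+1}$, the induced map is an isomorphism. The claim follows.

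Inverting the tight coordinates therefore produces the monoid $\mathbb N\mathcal A_\Sigma+K=\phi^{-1}(S\times\mathbb N)$. The group $K$ contains an element of degree one, so $\phi$ remains surjective on the sublattice of degree zero. This surjection splits. Hence the degree zero part of the monoid is isomorphic to $S\times\mathbb N\times\mathbb Z^b$. The Möbius coordinates of the nonfaces contribute a further affine space. ∎

Kirkup conjectured that the ideal of $\mathcal M_\Sigma$ is always Cohen–Macaulay [Ki, Conjecture 28], and this was left open in [BPS, Section 4]. Theorem 15 turns every toric ring that is not Cohen–Macaulay into a counterexample. There is also a small one. Its binary model was already known to be non-normal [BPS, FHS].

**Proposition 16.** *For the dumbbell in Example 1, and any state spaces, the homogeneous coordinate ring of $\mathcal M_\Sigma$ is not Cohen–Macaulay.*

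*Proof.* This ring is a polynomial ring over the algebra $R$ generated by the monomials (1) with $S\in\Sigma$. The element $h=\lambda^3\theta_{1,1}\cdots\theta_{6,1}$ lies in the fraction field of $R$. It is not in $R$, since the two triangles have no perfect matching.

Let $J\subset R$ be generated by the monomials (1) whose face $\sigma$ is not an edge of a triangle. For each such $\sigma$, the multiset $\{1,\dots,6\}+\sigma$ is a sum of four faces. Up to symmetry, the cases are:

| $\sigma$ | four faces |
|---|---|
| $\emptyset$ | $12,\ 3,\ 45,\ 6$ |
| $1$ | $12,\ 13,\ 45,\ 6$ |
| $3$ | $13,\ 23,\ 45,\ 6$ |
| $7$ | $12,\ 37,\ 45,\ 6$ |
| $37$ | $13,\ 23,\ 47,\ 56$ |

States can be distributed freely among the faces, so $hJ\subseteq R$.

The variety of $J$ is a finite union of torus orbits on which only coordinates of triangle edges can be nonzero. The exponent vectors of these coordinates span a space of dimension at most $\sum_{i\le6}(d_i-1)$. Since $\dim R=1+\sum_{i\le7}(d_i-1)$, the ideal $J$ has height at least two.

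If $R$ were Cohen–Macaulay, then $J$ would contain a regular sequence $f,g$. The identity $g\,(hf)=f\,(hg)$ would give $hf\in fR$, and hence $h\in R$. This is a contradiction. ∎

Three questions remain. Can the factor $e^{-O(\log^3n)}$ in Theorem 14 be replaced by $n^{-O(1)}$? Which constant takes the place of $\psi$ for bidirected graphs? Finally, our results do not decide the conjecture in [BPS] that the ideals of matroid models are generated by quadrics. Ercan [Er] showed that it is equivalent to the quadratic form of White's conjecture.
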